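\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A Short Proof of Homogenization for Level Set PDE]{A Short Proof of Homogenization for Second Order Level Set PDE in Periodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Morfe's two homogenization theorems for parabolically scaled level set PDE in periodic media, which cover fully nonlinear operators in the plane and quasi-linear operators in every dimension. In the second case, the effective operator may jump at every rational direction. We show that these jumps need not be analyzed. The largest gap between a supersolution and a translate of a subsolution, viewed as a function of the translation, satisfies a differential inequality from which rational directions can be removed, and comparison follows at once. Approximate correctors are built directly from classical elliptic estimates, without the $C^{2,\alpha}$ assumptions of the original theorem.
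\end{abstract}

\maketitle

\section{Introduction}

We revisit the limit $\epsilon \to 0^{+}$ in the Cauchy problem
\begin{equation} \label{E: eps}
\left\{ \begin{array}{rl}
u^{\epsilon}_{t} - F(Du^{\epsilon},D^{2}u^{\epsilon},\epsilon^{-1}x) = 0 & \text{in } \R^{d} \times (0,\infty), \\
u^{\epsilon} = u_{0} & \text{on } \R^{d} \times \{0\},
\end{array} \right.
\end{equation}
which moves each level set of $u^{\epsilon}$ by a curvature flow with periodic coefficients. Morfe \cite{morfe} proved that $u^{\epsilon}$ converges to the solution of an effective problem
\begin{equation} \label{E: effective}
\left\{ \begin{array}{rl}
\bar{u}_{t} - \Fb(D\bar{u},D^{2}\bar{u}) = 0 & \text{in } \R^{d} \times (0,\infty), \\
\bar{u} = u_{0} & \text{on } \R^{d} \times \{0\}
\end{array} \right.
\end{equation}
in two settings: for fully nonlinear $F$ when $d = 2$, and for quasi-linear $F$ when $d \geq 2$.

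The difficulty is that the cell problem defines $\Fb(p,\cdot)$ only when $p$ is not parallel to an integer vector. For $d \geq 3$, it is shown in \cite{morfe} that $\Fb$ generically has no limit at any of the remaining, rational directions. Even uniqueness for \eqref{E: effective} is then outside the standard theory.

We prove both theorems without studying how $\Fb$ behaves near a rational direction. The proof relies only on textbook results, the main ones being stated in Appendix \ref{A: classical}.

\subsection{Literature review}
The viscosity theory of second order level set equations is due to Evans and Spruck \cite{es} and Chen, Giga, and Goto \cite{cgg}. Comparison with finitely many directions of discontinuity was obtained by Ohnuma and Sato \cite{os}, Gurtin, Soner, and Souganidis \cite{gss}, and Ishii \cite{ishii}, using test functions that are flat in those directions. Morfe and Souganidis \cite{ms} later developed this method further.

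The only previous proof of the two homogenization theorems known to us is that of \cite{morfe}. It obtains approximate correctors from the almost periodic homogenization theory of Caffarelli and Souganidis \cite{cs}. It then computes all directional limits of $\Fb$ at rational directions, using the obstacle problems of Caffarelli, Souganidis, and Wang \cite{csw} and ideas of Feldman and Kim \cite{fk}. This shows that only finitely many jumps of $\Fb$ exceed any given size, and comparison is deduced with a sequence of specially built Finsler norms. None of these steps is needed here.

We do keep an important idea of Morfe: an equation that holds in irrational directions, and under which flat level sets do not move, holds in all directions \cite[Theorem 2]{morfeAC}. Lemma \ref{L: removal} is a version of that result. We prove it in full, by essentially his argument. The new observation is that the same lemma also yields the comparison principle, when it is applied to the maximal gap between translates of two solutions. Maxima of this kind, viewed as functions of the translation, appear in the comparison arguments of Barles and Busca \cite{bb} and, for crystalline flows, of Giga and Giga \cite{gg} and Giga and Po\v{z}\'{a}r \cite{gp}.

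As in \cite{morfe}, we solve a penalized cell problem on hyperplanes orthogonal to the gradient. The use of the Alexandrov--Bakelman--Pucci estimate to control invariant measures goes back to Papanicolaou and Varadhan \cite{pv}. We pass to the limit with the half-relaxed limits of Barles and Perthame \cite{bp}, the perturbed test functions of Evans \cite{evans}, and approximate correctors in the sense of Ishii \cite{ishiiAP}.

\subsection{Organization of the Paper}
Section \ref{S: results} states the two theorems and a general criterion that implies both. Section \ref{S: correctors} verifies the hypotheses of the criterion. Section \ref{S: irrational} shows that the half-relaxed limits of $u^{\epsilon}$ are a sub- and a supersolution of \eqref{E: effective}, and Section \ref{S: comparison} compares them.

\subsection{Notation}
Throughout, $d \geq 2$, $\T^{d} = \R^{d}/\Z^{d}$, and $\Sym_{d}$ denotes the symmetric $d \times d$ matrices with the operator norm. The symbols $D$ and $D^{2}$ refer to spatial derivatives. For $p \neq 0$ and $e \in S^{d-1}$, we set $\hat{p} = p/\|p\|$ and $\tilde{X}_{e} = (\Id - e \otimes e) X (\Id - e \otimes e)$.

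A vector is \emph{rational} if it lies in $\R\Z^{d} = \{sk \mid s \in \R, \ k \in \Z^{d}\}$, and \emph{irrational} otherwise. If $p$ is rational (possibly zero), then $p^{\perp}$ is spanned by integer vectors. If $p$ is irrational, then no nonzero integer vector is orthogonal to $p^{\perp}$.

For $(p,X) \in \R^{d} \times \Sym_{d}$, let
\[
N(p,X) = \max \{ \langle X\xi,\xi \rangle \mid \|\xi\| \leq 1, \ \langle \xi,p \rangle = 0 \}.
\]
This function is nonnegative, upper semi-continuous, and nondecreasing in $X$.

Let $w$ be locally bounded and upper semi-continuous. We write $w_{t} \leq G(Dw,D^{2}w)$ if $\varphi_{t} \leq G(D\varphi,D^{2}\varphi)$ at every local maximum of $w - \varphi$ in $\R^{d} \times (0,\infty)$, for every smooth $\varphi$. The inequality holds \emph{in irrational directions} if this is required only when $D\varphi$ is irrational at the maximum point. In both cases, adding a quartic to $\varphi$ shows that it is enough to consider strict maxima.

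Upper and lower stars on an operator denote its semi-continuous envelopes; those of $\Fb$ are computed from its values at irrational $p$. A \emph{subsolution} of \eqref{E: effective} is a locally bounded, upper semi-continuous function $u$ on $\R^{d} \times [0,\infty)$ with $u_{t} \leq \Fb^{*}(Du,D^{2}u)$ and $u(\cdot,0) \leq u_{0}$. Supersolutions are defined symmetrically using $\Fb_{*}$, and a viscosity solution is both. The same conventions apply to \eqref{E: eps}. No growth condition is imposed.

\section{Main Results} \label{S: results}

\subsection{Homogenization for $d = 2$}
Let $F : (\R^{2} \setminus \{0\}) \times \Sym_{2} \times \T^{2} \to \R$ satisfy the following conditions:
\begin{itemize}
\item[(i)] $F(\kappa p, \kappa X + s\, p \otimes p, y) = \kappa F(p,X,y)$ for $\kappa > 0$ and $s \in \R$.
\item[(ii)] $F(e,0,y) = 0$ for $e \in S^{1}$.
\item[(iii)] There are $\lambda, \Lambda > 0$ such that, for $e \in S^{1}$ and $Y \geq 0$,
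\[
\lambda \|\tilde{Y}_{e}\| \leq F(e,X+Y,y) - F(e,X,y) \leq \Lambda \|\tilde{Y}_{e}\|.
\]
\item[(iv)] $F$ is continuous.
\item[(v)] There are $K_{0} \geq 9$ and a modulus $\omega$ such that
\[
F^{*}(\alpha(x-y),X,x) - F_{*}(\alpha(x-y),Y,y) \leq \omega\big(\|x-y\|(1 + \alpha\|x-y\|)\big)
\]
whenever $\alpha \geq 0$, with $\alpha = 0$ if $x = y$, and\footnote{We use the customary sign for $Y$ in the middle matrix. It is printed without the minus sign in \cite[Appendix A]{morfe}.}
\[
-K_{0}\alpha \begin{pmatrix} \Id & 0 \\ 0 & \Id \end{pmatrix} \leq \begin{pmatrix} X & 0 \\ 0 & -Y \end{pmatrix} \leq K_{0}\alpha \begin{pmatrix} \Id & -\Id \\ -\Id & \Id \end{pmatrix}.
\]
\end{itemize}

\begin{theorem}[{\cite[Theorem 1]{morfe}}] \label{T: plane}
There is a continuous $\Fb : (\R^{2} \setminus \{0\}) \times \Sym_{2} \to \R$ satisfying (i)--(v) with the following property. For every $u_{0} \in UC(\R^{2})$, the solutions $u^{\epsilon}$ of \eqref{E: eps} converge locally uniformly in $\R^{2} \times [0,\infty)$ to the unique viscosity solution of \eqref{E: effective}.
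\end{theorem}

The proof gives a formula for $\Fb$; see \eqref{E: planar formula}.

\subsection{Homogenization of Quasi-linear Operators in $d \geq 2$}
Suppose that $a : \T^{d} \times S^{d-1} \to \Sym_{d}$ and $m : \T^{d} \times S^{d-1} \to (0,\infty)$ are continuous, that they are Lipschitz in the first variable uniformly in the second, and that $\lambda \Id \leq a \leq \Lambda \Id$ for some $\lambda, \Lambda > 0$. Put $A(y,e) = (\Id - e \otimes e) a(y,e) (\Id - e \otimes e)$. The equation
\[
m(\epsilon^{-1}x,\widehat{Du^{\epsilon}})\, u^{\epsilon}_{t} - \tr\big( A(\epsilon^{-1}x,\widehat{Du^{\epsilon}}) D^{2}u^{\epsilon} \big) = 0
\]
is the case of \eqref{E: eps} in which
\begin{equation} \label{E: quasilinear F}
F(p,X,y) = m(y,\hat{p})^{-1} \tr\big( a(y,\hat{p}) \tilde{X}_{\hat{p}} \big).
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem 2]{morfe}}] \label{T: quasilinear}
There are $\bar{a} : S^{d-1} \setminus \R\Z^{d} \to \Sym_{d}$ and $\overline{m} : S^{d-1} \setminus \R\Z^{d} \to (0,\infty)$ such that, with
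\begin{equation} \label{E: quasilinear Fbar}
\Fb(p,X) = \overline{m}(\hat{p})^{-1} \tr\big( \bar{a}(\hat{p}) \tilde{X}_{\hat{p}} \big),
\end{equation}
the following statements hold for every $u_{0} \in UC(\R^{d})$:
\begin{itemize}
\item[(i)] Problem \eqref{E: effective} has exactly one viscosity solution $\bar{u}$.
\item[(ii)] The solutions $u^{\epsilon}$ of \eqref{E: eps}, \eqref{E: quasilinear F} converge to $\bar{u}$ locally uniformly in $\R^{d} \times [0,\infty)$.
\end{itemize}
\end{theorem}

The coefficients $\bar{a}$ and $\overline{m}$, defined in \eqref{E: averages}, are the same as in \cite{morfe}. That paper also assumes $a(\cdot,e), m(\cdot,e) \in C^{2,\alpha}(\T^{d})$, which we do not need. Its further results on directional limits, generic discontinuity, and linear response are neither used nor reproved here.

\begin{remark}
As in the original statements, the solutions $u^{\epsilon}$ are part of the setting. Their existence and uniqueness for fixed $\epsilon$ is classical; see \cite[Theorem 3.3]{cm} and \cite[Example 3.6 and Section 4]{cil}. This is the only role of (v) and of the Lipschitz continuity of $m$.
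\end{remark}

\subsection{Strategy of Proof}
We work with a continuous $F : (\R^{d} \setminus \{0\}) \times \Sym_{d} \times \T^{d} \to \R$ that has three properties:
\begin{itemize}
\item[(F1)] $F(\kappa p, \kappa X + s\, p \otimes p, y) = \kappa F(p,X,y)$ for $\kappa > 0$ and $s \in \R$.
\item[(F2)] $F$ is nondecreasing in $X$ and, for some $K > 0$,
\[
-K N(p,-X) \leq F(p,X,y) \leq K N(p,X).
\]
\item[(F3)] For each irrational $p$ and each $X \in \Sym_{d}$, there is a number $\Fb(p,X)$ such that, for every $\nu > 0$, some $V \in C^{\infty}(\T^{d})$ satisfies
\[
|F(p,X + D^{2}V(y),y) - \Fb(p,X)| \leq \nu \quad \text{for all } y \in \T^{d}.
\]
We call $V$ a \emph{$\nu$-corrector} at $(p,X)$.
\end{itemize}

\begin{theorem} \label{T: criterion}
Assume (F1)--(F3). Let $u_{0} \in UC(\R^{d})$ and let $(u^{\epsilon})_{\epsilon > 0}$ be viscosity solutions of \eqref{E: eps}. Then \eqref{E: effective} has exactly one viscosity solution $\bar{u}$, and $u^{\epsilon} \to \bar{u}$ locally uniformly in $\R^{d} \times [0,\infty)$.
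\end{theorem}

The correctors give the effective equation in irrational directions. Rational directions can then be removed: at almost every point where a semi-convex function has a rational gradient, its level set has zero curvature, so (F2) supplies the missing inequality.

To compare a subsolution $u$ with a supersolution $v$, we consider
\[
M(h,t) = \sup_{y \in \R^{d}} \big\{ u(y+h,t) - v(y,t) \big\}.
\]
Since $\Fb$ is continuous at irrational vectors, the usual doubling of variables gives $M_{t} \leq 0$ in irrational directions. Removing the rational directions a second time gives $M_{t} \leq 0$, and hence $M(0,t) \leq 0$.

\section{Approximate Correctors} \label{S: correctors}

This section derives Theorems \ref{T: plane} and \ref{T: quasilinear} from Theorem \ref{T: criterion}. The main task is to verify (F3).

\subsection{Dimension Two}
In the plane, the cell problem can be solved for the one second derivative that it contains.

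\begin{proof}[Proof of Theorem \ref{T: plane}]
For $p \neq 0$, let $\tau$ be the rotation of $\hat{p}$ by $\pi/2$. If $\langle Y\tau,\tau \rangle = 0$ and $\delta > 0$, then $Y \leq \delta\, \tau \otimes \tau + s\, p \otimes p$ for large $s$. Thus (i) and (iii) give $F(p,X+Y,y) \leq F(p,X,y) + \Lambda\delta$. Letting $\delta \to 0^{+}$ and exchanging the roles of $X$ and $X + Y$, we see that $F$ depends on $X$ only through $\langle X\tau,\tau \rangle$.

The function $s \mapsto F(p, s\,\tau \otimes \tau, y)$ vanishes at zero and has difference quotients in $[\lambda,\Lambda]$. In particular, (F2) holds with $K = \Lambda$. Let $c \mapsto g(p,c,y)$ be the inverse function. Then $g$ is continuous, is positively one-homogeneous in $(p,c)$, vanishes at $c = 0$, and has difference quotients in $c$ that lie in $[\Lambda^{-1},\lambda^{-1}]$. Its average in $y$ has the same properties. Therefore the relation
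\begin{equation} \label{E: planar formula}
\int_{\T^{2}} g\big(p,\Fb(p,X),y\big) \, dy = \langle X\tau,\tau \rangle
\end{equation}
defines a function $\Fb$ on $(\R^{2} \setminus \{0\}) \times \Sym_{2}$ satisfying (i)--(iv). It also satisfies (v) with $\omega = 0$. Indeed, the matrix inequality there gives $X \leq Y$, which suffices if $\alpha(x-y) \neq 0$. Otherwise $\alpha = 0$ and $X = Y = 0$, and $\Fb^{*}(0,0) = \Fb_{*}(0,0) = 0$.

Let $p$ be irrational. Since $\langle k,\tau \rangle \neq 0$ for $k \in \Z^{2} \setminus \{0\}$, every trigonometric polynomial of mean zero equals $\langle D^{2}V \tau,\tau \rangle$ for some trigonometric polynomial $V$. By \eqref{E: planar formula} and uniform approximation, we can choose $V$ so that
\[
\big| \langle (X + D^{2}V(y))\tau,\tau \rangle - g(p,\Fb(p,X),y) \big| \leq \nu/\Lambda \quad \text{for all } y \in \T^{2}.
\]
This $V$ is a $\nu$-corrector. Finally, $\Fb$ is continuous, so restricting it to irrational $p$ does not change its envelopes. Theorem \ref{T: criterion} now applies.
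\end{proof}

\subsection{The Quasi-linear Case}
Fix an irrational $e \in S^{d-1}$ and write
\[
LV(y) = \tr\big(A(y,e) D^{2}V(y)\big).
\]
Let $\mathcal{R}$ be the closure of $\{LV \mid V \in C^{\infty}(\T^{d})\}$ in $C(\T^{d})$. Everything we need is contained in the next statement.

\begin{prop} \label{P: range}
Exactly one probability measure $\bar{\mu}_{e}$ on $\T^{d}$ annihilates $\mathcal{R}$, and
\[
\mathcal{R} = \Big\{ f \in C(\T^{d}) \ \Big| \ \int_{\T^{d}} f \, d\bar{\mu}_{e} = 0 \Big\}.
\]
\end{prop}

We first explain how it is used.

\begin{proof}[Proof of Theorem \ref{T: quasilinear}]
The operator \eqref{E: quasilinear F} satisfies (F1), and it satisfies (F2) with $K = (d-1)\Lambda/\min m$. Define
\begin{equation} \label{E: averages}
\bar{a}(e) = \int_{\T^{d}} a(y,e) \, \bar{\mu}_{e}(dy), \qquad \overline{m}(e) = \int_{\T^{d}} m(y,e) \, \bar{\mu}_{e}(dy),
\end{equation}
and let $\Fb$ be given by \eqref{E: quasilinear Fbar}. If $p$ is irrational and $e = \hat{p}$, then the function $f = \tr(a(\cdot,e)\tilde{X}_{e}) - \Fb(p,X)\, m(\cdot,e)$ has $\bar{\mu}_{e}$-mean zero, so $-f \in \mathcal{R}$. Since
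\[
F(p,X + D^{2}V(y),y) - \Fb(p,X) = \frac{LV(y) + f(y)}{m(y,e)},
\]
(F3) holds and Theorem \ref{T: criterion} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: range}]
Let $n = d-1$, identify $H = e^{\perp}$ with $\R^{n}$, and let $B_{r}$ be the ball of radius $r$ about the origin in $H$. The operator $L$ differentiates only along $H$. On the plane $y + H$, it acts as $L_{y} = \tr(A(y+h,e)D^{2}_{h})$, $h \in H$, which is uniformly elliptic with constants $\lambda$ and $\Lambda$. Fix $f \in C^{\infty}(\T^{d})$. The constants $C$ below depend only on $d$, $\lambda$, and $\Lambda$.

\medskip
\textbf{Step 1: Penalization.}
For each $R > 0$, we construct $w_{R} \in C(\T^{d})$, with continuous first and second derivatives along $H$, such that
\begin{equation} \label{E: penalized}
w_{R} - R^{2} L w_{R} = f, \qquad \|w_{R}\|_{\infty} \leq \|f\|_{\infty}, \qquad f - w_{R} \in \mathcal{R}.
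\end{equation}

By Schauder theory (A4), $\Id - R^{2}L_{y} : C^{2,1/2}(H) \to C^{0,1/2}(H)$ is an isomorphism. As $A(\cdot,e)$ is Lipschitz, the $C^{0,1/2}(H)$ norm of $A(y+\cdot,e) - A(y'+\cdot,e)$ is $O(\|y-y'\|^{1/2})$. Hence this isomorphism and its inverse are norm continuous in $y \in \T^{d}$, and
\[
W_{y} = (\Id - R^{2}L_{y})^{-1} f(y + \cdot) \in C^{2,1/2}(H)
\]
depends continuously on $y$. Put $w_{R}(y) = W_{y}(0)$. Uniqueness gives $W_{y+h} = W_{y}(h + \cdot)$, so $w_{R}(y+h) = W_{y}(h)$ for $h \in H$. Thus $w_{R}$ has the stated regularity and solves the equation in \eqref{E: penalized}.

The bound follows by evaluating the equation at the extrema of $w_{R}$. If $V_{j}$ are mollifications of $w_{R}$ on $\T^{d}$, then their second derivatives along $H$ converge uniformly to those of $w_{R}$. Hence $LV_{j} \to Lw_{R}$ uniformly, and $f - w_{R} = -R^{2}Lw_{R} \in \mathcal{R}$.

\medskip
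\textbf{Step 2: An $L^{n}$ bound.}
We claim that
\begin{equation} \label{E: Ln}
\limsup_{R \to \infty} \|w_{R}\|_{\infty} \leq C \|f\|_{L^{n}(\T^{d})}.
\end{equation}
Suppose that $\theta = \max w_{R}$ is positive, and let $y$ be a point where it is attained. With $\rho = \sqrt{2n\Lambda}\, R$, set
\[
U(h) = w_{R}(y+h) - \frac{\theta}{2} \Big( 1 + \frac{\|h\|^{2}}{\rho^{2}} \Big), \qquad h \in H.
\]
The open set $\{U > 0\}$ is contained in $B_{\rho}$, and on it
\[
R^{2} L_{y} U(h) \geq w_{R}(y+h) - f(y+h) - \frac{\theta}{2} \geq -f(y+h).
\]
The Alexandrov--Bakelman--Pucci estimate (A5) on this set gives
\[
\frac{\theta}{2} = U(0) \leq C \rho R^{-2} \|f(y+\cdot)\|_{L^{n}(B_{\rho})} \leq C \Big( \fint_{B_{\rho}} |f(y+h)|^{n} \, dh \Big)^{1/n}.
\]
For any $g \in C(\T^{d})$, the averages $\fint_{B_{\rho}} g(y+h) \, dh$ tend to $\int_{\T^{d}} g$ as $\rho \to \infty$, uniformly in $y$. Indeed, this holds for $g(y) = \exp(2\pi i \langle k,y \rangle)$ because no $k \in \Z^{d} \setminus \{0\}$ is orthogonal to $H$, and it extends to all $g$ by density. Taking $g = |f|^{n}$, and repeating the argument with $-f$, we obtain \eqref{E: Ln}.

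\medskip
\textbf{Step 3: Weak limits are constant.}
By \eqref{E: penalized}, $R^{2}\|Lw_{R}\|_{\infty} \leq 2\|f\|_{\infty}$. The Krylov--Safonov estimate (A6) in $B_{R}$ therefore yields
\[
|w_{R}(y+h) - w_{R}(y)| \leq C (\|h\|/R)^{\alpha} \|f\|_{\infty} \quad \text{for } y \in \T^{d}, \ h \in B_{R}.
\]
Choose $R_{j} \to \infty$ such that $w_{R_{j}}$ converges weakly-$*$ in $L^{\infty}(\T^{d})$. The limit is invariant under translation by every $h \in H$, so its Fourier coefficients vanish for $k \neq 0$. It is thus a constant $c_{f}$.

\medskip
\textbf{Step 4: Duality.}
Let $\sigma$ be a finite signed measure that annihilates $\mathcal{R}$. By \eqref{E: penalized}, $\int f \, d\sigma = \int w_{R} \, d\sigma$ for every $R$. Then \eqref{E: Ln} gives $|\int f \, d\sigma| \leq C \|\sigma\| \|f\|_{L^{n}(\T^{d})}$ for all smooth $f$, so $\sigma$ has an integrable density. Step 3 now gives
\[
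\int_{\T^{d}} f \, d\sigma = \lim_{j \to \infty} \int_{\T^{d}} w_{R_{j}} \, d\sigma = c_{f} \, \sigma(\T^{d}).
\]
Hence $\sigma$ is determined by its total mass, and the annihilator of $\mathcal{R}$ has dimension at most one.

On the other hand, $LV \leq 0$ at a maximum of $V$, so the constant function $1$ is at distance one from $\mathcal{R}$. The Hahn--Banach theorem provides a measure $\bar{\mu}_{e}$ annihilating $\mathcal{R}$ with $\bar{\mu}_{e}(\T^{d}) = \|\bar{\mu}_{e}\| = 1$. This is a probability measure and it spans the annihilator. Since $\mathcal{R}$ is a closed subspace, it is the kernel of $\bar{\mu}_{e}$.
\end{proof}

\section{Homogenization in Irrational Directions} \label{S: irrational}

From now on, we assume the hypotheses of Theorem \ref{T: criterion}. The goal of this section is the following result.

\begin{prop} \label{P: limits}
The half-relaxed limits $\bar{u}^{*} = \limsup^{*} u^{\epsilon}$ and $\bar{u}_{*} = \liminf_{*} u^{\epsilon}$ are, respectively, a subsolution and a supersolution of \eqref{E: effective}.
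\end{prop}

The change $u \mapsto -u$, $F \mapsto -F(-p,-X,y)$ preserves (F1)--(F3) and exchanges sub- and supersolutions. Each statement about subsolutions thus has a counterpart for supersolutions, which we use freely.

\subsection{The Effective Operator}

\begin{lemma} \label{L: operator}
$\Fb$ is continuous on $(\R^{d} \setminus \R\Z^{d}) \times \Sym_{d}$ and satisfies (F1) and (F2) there. Its envelopes satisfy (F1) and (F2) on $\R^{d} \times \Sym_{d}$, and both equal $\Fb$ when $p$ is irrational.
\end{lemma}

\begin{proof}
For irrational $p$ and any $W \in C^{\infty}(\T^{d})$, we have
\begin{equation} \label{E: sandwich}
\min_{y} F(p,X + D^{2}W(y),y) \leq \Fb(p,X) \leq \max_{y} F(p,X + D^{2}W(y),y).
\end{equation}
Indeed, let $V$ be a $\nu$-corrector at $(p,X)$. At a maximum point $y$ of $V - W$, monotonicity gives $\Fb(p,X) - \nu \leq F(p,X + D^{2}W(y),y)$. A minimum point gives the other inequality.

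Taking $W = 0$ yields the bounds in (F2). Using \eqref{E: sandwich} at $(p,X')$, $X' \geq X$, with $W = V$ yields monotonicity. Using it at $(\kappa p, \kappa X + s\, p \otimes p)$ with $W = \kappa V$ yields (F1). If $(p',X')$ is close enough to $(p,X)$, then $F(p',X' + D^{2}V(y),y)$ is within $2\nu$ of $\Fb(p,X)$ for all $y$. For irrational $p'$, \eqref{E: sandwich} then gives $|\Fb(p',X') - \Fb(p,X)| \leq 2\nu$. Thus $\Fb$ is continuous, and it agrees with its envelopes where it is defined.

The envelopes inherit (F2) because $N$ is upper semi-continuous. They inherit (F1) because $(p,X) \mapsto (\kappa p, \kappa X + s\, p \otimes p)$ is a homeomorphism that preserves irrationality.
\end{proof}

\subsection{Removing Rational Directions}
The next lemma, adapted from \cite[Theorem 2]{morfeAC}, will be used once for existence and once for uniqueness.

\begin{lemma} \label{L: removal}
Let $K' > 0$, and let $G : \R^{d} \times \Sym_{d} \to \R$ be upper semi-continuous and nondecreasing in $X$, with $G(p,X) \geq -K' N(p,-X)$. Suppose that $w$ is locally bounded and upper semi-continuous, and that
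\begin{itemize}
\item[(a)] $w_{t} \leq K' N(Dw,D^{2}w)$,
\item[(b)] $w_{t} \leq G(Dw,D^{2}w)$ in irrational directions.
\end{itemize}
Then $w_{t} \leq G(Dw,D^{2}w)$.
\end{lemma}

\begin{proof}
Write $z = (x,t)$. Let $\varphi$ be smooth, and suppose that $z_{0}$ is the only maximum point of $w - \varphi$ in a closed ball $B = \overline{B}(z_{0},2r) \subseteq \R^{d} \times (0,\infty)$. For $\delta > 0$, the sup-convolution
\[
W(z) = \max_{z' \in B} \big\{ w(z') - \delta^{-1}\|z - z'\|^{2} \big\}
\]
is semi-convex on $\R^{d+1}$.

\medskip
\textbf{Step 1: Flatness at rational gradients.}
Let $\xi \in \Z^{d}$. By Alexandrov's theorem (A1), the function $\langle DW,\xi \rangle$ is differentiable almost everywhere relative to its domain, with spatial gradient $D^{2}W\xi$. Its derivative must vanish at density points of its zero set. Therefore $D^{2}W\xi = 0$ almost everywhere on $\{\langle DW,\xi \rangle = 0\}$. There are countably many $\xi$, and $p^{\perp}$ is spanned by integer vectors when $p$ is rational. Hence
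\begin{equation} \label{E: flat}
N(DW,\pm D^{2}W) = 0 \quad \text{a.e.\ on } \{DW \in \R\Z^{d}\}.
\end{equation}

\medskip
\textbf{Step 2: The inequality holds almost everywhere.}
If $z \in B(z_{0},r)$, then a maximizer $z'$ in the definition of $W(z)$ satisfies $\|z - z'\|^{2} \leq \delta \osc_{B} w$. We take $\delta$ so small that this places $z'$ in the interior of $B$. If $W - \psi$ has a local maximum at $z$, then $w - \psi(\cdot + z - z')$ has one at $z'$. Thus $W$ inherits (a) and (b) in $B(z_{0},r)$.

At a point $z$ of twice differentiability, test with the second order Taylor polynomial of $W$ plus $\gamma\|\cdot - z\|^{2}$, and let $\gamma \to 0^{+}$. This shows that (a) and (b) hold pointwise at $z$. At almost every point where $DW$ is rational, (a) and \eqref{E: flat} give $W_{t} \leq 0 \leq G(DW,D^{2}W)$. Together with (b), this proves
\begin{equation} \label{E: ae}
W_{t} \leq G(DW,D^{2}W) \quad \text{a.e.\ in } B(z_{0},r).
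\end{equation}

\medskip
\textbf{Step 3: Conclusion.}
Let $z_{\delta}$ maximize $W - \varphi$ over $B$, and let $z_{\delta}'$ be an associated maximizer. Since $w(z_{\delta}') - \varphi(z_{\delta}) \geq w(z_{0}) - \varphi(z_{0})$ and $z_{\delta} - z_{\delta}' \to 0$, we have $z_{\delta} \to z_{0}$ as $\delta \to 0^{+}$. For small $\delta$, apply Jensen's lemma (A2) to $W - \varphi - \|\cdot - z_{\delta}\|^{4}$. It provides points tending to $z_{\delta}$ at which \eqref{E: ae} holds and
\[
(DW,W_{t}) = (D\varphi,\varphi_{t})(z_{\delta}) + o(1), \qquad D^{2}W \leq D^{2}\varphi(z_{\delta}) + o(1)\,\Id.
\]
As $G$ is monotone and upper semi-continuous, $\varphi_{t} \leq G(D\varphi,D^{2}\varphi)$ at $z_{\delta}$. Letting $\delta \to 0^{+}$ gives the same inequality at $z_{0}$.
\end{proof}

\subsection{Homogenization}
Since $u_{0}$ is uniformly continuous, for each $\eta > 0$ we can fix $C_{\eta} > 0$ such that $|u_{0}(x) - u_{0}(x')| \leq \eta + C_{\eta}\|x - x'\|^{2}$ for all $x, x' \in \R^{d}$. By (F2) and Lemma \ref{L: operator}, the following barrier estimate applies to subsolutions of both \eqref{E: eps} and \eqref{E: effective}.

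\begin{lemma} \label{L: barrier}
Let $w$ be locally bounded and upper semi-continuous on $\R^{d} \times [0,\infty)$, with $w_{t} \leq K N(Dw,D^{2}w)$ and $w(\cdot,0) \leq u_{0}$. Then, for all $x, x' \in \R^{d}$, $t \geq 0$, and $\eta > 0$,
\[
w(x,t) \leq u_{0}(x') + \eta + C_{\eta}\big( \|x - x'\|^{2} + 2Kt \big).
\]
\end{lemma}

\begin{proof}
Fix $x'$ and $\eta$, call the right-hand side $\psi(x,t)$, and let $\varphi = \arctan \psi$. Then
\[
\varphi_{t} = \frac{2KC_{\eta}}{1 + \psi^{2}} = K N(D\varphi,D^{2}\varphi).
\]
If $w > \psi$ somewhere, then $\arctan w - \varphi - \sigma t$ has a positive supremum for some $\sigma > 0$. The supremum is attained, because $\varphi \to \pi/2$ as $\|x\| \to \infty$, and it is not attained at $t = 0$. Since $N$ satisfies (F1), the function $\arctan w$ obeys the same differential inequality as $w$: if a test function $\phi$ touches $\arctan w$ from above, then $\tan \phi$ touches $w$ from above. At the maximum we obtain $\varphi_{t} + \sigma \leq K N(D\varphi,D^{2}\varphi)$, a contradiction.
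\end{proof}

\begin{proof}[Proof of Proposition \ref{P: limits}]
Lemma \ref{L: barrier} gives $|u^{\epsilon}(x,t) - u_{0}(x)| \leq \eta + 2KC_{\eta}t$. Hence $\bar{u}^{*}$ and $\bar{u}_{*}$ are locally bounded and equal $u_{0}$ at $t = 0$.

Suppose that $\bar{u}^{*} - \varphi$ has a strict local maximum at $z_{0} \in \R^{d} \times (0,\infty)$, and put $p = D\varphi(z_{0})$ and $X = D^{2}\varphi(z_{0})$. Let $V \in C^{\infty}(\T^{d})$. Along some sequence $\epsilon \to 0^{+}$, the function
\[
u^{\epsilon}(x,t) - \varphi(x,t) - \epsilon^{2} V(\epsilon^{-1}x)
\]
has local maxima at points $(x_{\epsilon},t_{\epsilon}) \to z_{0}$, and $\epsilon^{-1}x_{\epsilon}$ converges in $\T^{d}$ to some $y$. Passing to the limit in the subsolution inequality for $u^{\epsilon}$, we find
\[
\varphi_{t}(z_{0}) \leq F^{*}(p, X + D^{2}V(y), y).
\]
The choice $V = 0$ gives $\varphi_{t}(z_{0}) \leq K N(p,X)$. If $p$ is irrational, we take a $\nu$-corrector and let $\nu \to 0^{+}$ to get $\varphi_{t}(z_{0}) \leq \Fb(p,X)$. Lemma \ref{L: removal} with $G = \Fb^{*}$ now shows that $\bar{u}^{*}$ is a subsolution. The statement for $\bar{u}_{*}$ follows by symmetry.
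\end{proof}

\section{Comparison Principle} \label{S: comparison}

The last ingredient uses no information about $\Fb$ beyond Lemma \ref{L: operator}.

\begin{theorem} \label{T: comparison}
If $u$ is a subsolution and $v$ is a supersolution of \eqref{E: effective}, with $u_{0} \in UC(\R^{d})$, then $u \leq v$ in $\R^{d} \times [0,\infty)$.
\end{theorem}

Granting this, we can finish the proof of homogenization.

\begin{proof}[Proof of Theorem \ref{T: criterion}]
Proposition \ref{P: limits} and Theorem \ref{T: comparison} give $\bar{u}^{*} \leq \bar{u}_{*}$, and the reverse inequality holds by definition. The common value $\bar{u}$ is therefore a continuous viscosity solution of \eqref{E: effective}, and $u^{\epsilon} \to \bar{u}$ locally uniformly. Uniqueness follows from Theorem \ref{T: comparison}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: comparison}]
\textbf{Step 1: The gap between translates.}
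Lemma \ref{L: barrier} and its counterpart for $v$ show that, for every $\eta > 0$,
\begin{equation} \label{E: gap}
u(y+h,t) - v(y,t) \leq 2\eta + C_{\eta}\big( \|h\|^{2} + 4Kt \big).
\end{equation}
Replace $u$ and $v$ by $\arctan u$ and $\arctan v$. This preserves the differential inequalities, by (F1). It also preserves \eqref{E: gap}, as $\arctan$ is increasing and $1$-Lipschitz. We may therefore assume that $u$ and $v$ are bounded. Let $M$ be the upper semi-continuous envelope on $\R^{d} \times [0,\infty)$ of
\[
(h,t) \mapsto \sup_{y \in \R^{d}} \big\{ u(y+h,t) - v(y,t) \big\}.
\]
Then $M$ is bounded and does not exceed the right-hand side of \eqref{E: gap}.

\medskip
\textbf{Step 2: Differential inequalities for $M$.}
We claim that
\begin{equation} \label{E: M}
M_{t} \leq 2K N(DM,D^{2}M), \qquad \text{and} \qquad M_{t} \leq 0 \ \text{ in irrational directions}.
\end{equation}
Let $\varphi$ be smooth, and suppose that $z_{0}$ is the only maximum point of $M - \varphi$ in a closed ball $B \subseteq \R^{d} \times (0,\infty)$ centered at $z_{0}$. We may assume that the maximum is zero. For $\beta > 0$, let $(x_{\beta},y_{\beta},t_{\beta})$ maximize
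\[
\Phi_{\beta}(x,y,t) = u(x,t) - v(y,t) - \varphi(x-y,t) - \beta\|y\|^{2}
\]
subject to $(x-y,t) \in B$, and put $z_{\beta} = (x_{\beta} - y_{\beta},t_{\beta})$. By the definition of $M$, the maximum value tends to zero as $\beta \to 0^{+}$. It is at most
\[
(M - \varphi)(z_{\beta}) - \beta\|y_{\beta}\|^{2},
\]
a sum of two nonpositive terms. Both must tend to zero, so $z_{\beta} \to z_{0}$ and $\beta y_{\beta} \to 0$.

Fix $\gamma > 0$. For small $\beta$ the maximum is interior, and the Crandall--Ishii lemma (A3) gives matrices $X_{\beta}$ and $Y_{\beta}$, bounded as $\beta \to 0^{+}$, such that
\[
\varphi_{t}(z_{\beta}) \leq \Fb^{*}\big(D\varphi(z_{\beta}),X_{\beta}\big) - \Fb_{*}\big(D\varphi(z_{\beta}) - 2\beta y_{\beta},Y_{\beta}\big).
\]
Write $p = D\varphi(z_{0})$, $S = D^{2}\varphi(z_{0})$, and $S_{\gamma} = S + 2\gamma S^{2}$. Let $\beta \to 0^{+}$ along a subsequence, both here and in the matrix inequality of (A3). We obtain $X, Y \in \Sym_{d}$ with
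\begin{gather}
\varphi_{t}(z_{0}) \leq \Fb^{*}(p,X) - \Fb_{*}(p,Y), \label{E: doubled} \\
\langle X\xi,\xi \rangle - \langle Y\zeta,\zeta \rangle \leq \langle S_{\gamma}(\xi - \zeta),\xi - \zeta \rangle \quad \text{for all } \xi, \zeta \in \R^{d}. \nonumber
\end{gather}
The choices $\xi = \zeta$, $\zeta = 0$, and $\xi = 0$ give $X \leq Y$, $X \leq S_{\gamma}$, and $-Y \leq S_{\gamma}$.

If $p$ is irrational, then both envelopes equal $\Fb$ at $p$, so \eqref{E: doubled} and $X \leq Y$ imply $\varphi_{t}(z_{0}) \leq 0$. For arbitrary $p$, \eqref{E: doubled} and (F2) imply
\[
\varphi_{t}(z_{0}) \leq K N(p,X) + K N(p,-Y) \leq 2K N(p,S_{\gamma}).
\]
Letting $\gamma \to 0^{+}$ proves \eqref{E: M}.

\medskip
\textbf{Step 3: Conclusion.}
By \eqref{E: M}, Lemma \ref{L: removal} applies to $M$ with $G = 0$ and $K' = 2K$. Hence $M_{t} \leq 0$, with no restriction on the gradient.

Given $\eta, \sigma > 0$, the function $M(h,t) - C_{\eta}\|h\|^{2} - \sigma t$ attains its maximum over $\R^{d} \times [0,\infty)$. A maximum at a positive time would give $\sigma \leq 0$. It is therefore attained at $t = 0$, where the function is at most $2\eta$ by Step 1. Thus
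\[
u(y,t) - v(y,t) \leq M(0,t) \leq 2\eta + \sigma t \quad \text{for all } (y,t).
\]
We conclude by letting $\eta, \sigma \to 0^{+}$.
\end{proof}

\begin{remark}
In Sections \ref{S: irrational} and \ref{S: comparison}, the set $\R\Z^{d}$ can be replaced by any countable union of lines through the origin. One only has to let $\xi$, in Step 1 of Lemma \ref{L: removal}, range over a countable set containing a basis of $\R^{d}$ and a basis of the orthogonal complement of each line. No assumption on the sizes of the jumps is required, in contrast with the controlled oscillation hypothesis of \cite[Section 7]{morfe}.
\end{remark}

\appendix

\section{Classical Results} \label{A: classical}

\subsection{Semi-convex Functions and Viscosity Solutions}
In (A1) and (A2), $W$ is a locally semi-convex function on $\R^{k}$ and $\nabla$ is the gradient in all variables.

\begin{itemize}
\item[(A1)] (Alexandrov; \cite[Theorem 13.51]{rw}, or \cite[Theorem A.2]{cil} and its proof.) At almost every $z$, the function $W$ has a second order Taylor expansion with a symmetric Hessian $\nabla^{2}W(z)$, and
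\[
\nabla W(z') = \nabla W(z) + \nabla^{2}W(z)(z' - z) + o(\|z' - z\|)
\]
as $z' \to z$ through points where $W$ is differentiable.

\item[(A2)] (Jensen; \cite[Lemma A.3]{cil}.) Suppose that $W$ has a strict local maximum at $z_{0}$, and let $r > 0$. The set of $z \in B(z_{0},r)$ at which $W + \langle q,\cdot \rangle$ has a local maximum for some $\|q\| \leq r$ has positive measure.

\item[(A3)] (Crandall--Ishii; \cite[Theorem 8.3]{cil}.) Let $G_{1}$ and $-G_{2}$ be locally bounded and upper semi-continuous, and suppose that $u_{t} \leq G_{1}(Du,D^{2}u)$ and $v_{t} \geq G_{2}(Dv,D^{2}v)$. Let $\psi$ be smooth, let $u(x,t) - v(y,t) - \psi(x,y,t)$ have a local maximum at a point with $t > 0$, and let $Z$ be the Hessian of $\psi$ in $(x,y)$ there. For each $\gamma > 0$, there are $X, Y \in \Sym_{d}$ such that, at that point,
\begin{gather*}
\psi_{t} \leq G_{1}(D_{x}\psi,X) - G_{2}(-D_{y}\psi,Y), \\
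-(\gamma^{-1} + \|Z\|)\,\Id \leq \begin{pmatrix} X & 0 \\ 0 & -Y \end{pmatrix} \leq Z + \gamma Z^{2}.
\end{gather*}
\end{itemize}

\subsection{Linear Elliptic Equations}
Let $\mathcal{L} = \tr(b(h)D^{2})$ on $\R^{n}$, $n \geq 1$, where $\lambda\Id \leq b \leq \Lambda\Id$ and $b \in C^{0,1/2}(\R^{n})$. All H\"{o}lder norms are global and include the supremum norm. The constants $C, \alpha > 0$ depend only on $n$, $\lambda$, and $\Lambda$.

\begin{itemize}
\item[(A4)] (Schauder; \cite[Section 4.3]{krylov}.) For each $R > 0$, the operator $\Id - R^{2}\mathcal{L}$ is an isomorphism from $C^{2,1/2}(\R^{n})$ onto $C^{0,1/2}(\R^{n})$.

\item[(A5)] (Alexandrov--Bakelman--Pucci; \cite[Theorem 9.1]{gt}.) Let $\Omega$ be bounded and open. If $U \in C^{2}(\Omega) \cap C(\overline{\Omega})$ satisfies $\mathcal{L}U \geq -g$ in $\Omega$ and $U \leq 0$ on $\partial\Omega$, then $\sup_{\Omega} U \leq C \operatorname{diam}(\Omega) \|g\|_{L^{n}(\Omega)}$.

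\item[(A6)] (Krylov--Safonov; \cite[Corollary 9.24]{gt}.) If $U \in C^{2}(B_{R})$ and $h \in B_{R}$, then
\[
|U(h) - U(0)| \leq C (\|h\|/R)^{\alpha} \big( \|U\|_{L^{\infty}(B_{R})} + R^{2}\|\mathcal{L}U\|_{L^{\infty}(B_{R})} \big).
\]
\end{itemize}

\end{document}
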